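# The Batalin–Vilkovisky theorem for operads without the periodicity axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menichi proved that the cohomology of a cyclic operad with multiplication is a Batalin–Vilkovisky (BV) algebra. We remove the axiom $\tau^{n+1}=1$. A paracyclic operad with multiplication $O$ has a canonical cyclic cover, and we show that the cohomology of this cover is the cofree BV algebra on the Gerstenhaber algebra $H^*(O)$. This gives a necessary and sufficient condition for $H^*(O)$ itself to be BV. We also prove that the cohomology of every finite tensor category in characteristic zero is BV. Finally, we give explicit Frobenius, twisted Calabi–Yau and Hopf algebras whose cohomology is not BV.

## 1. Introduction

Operads are non-symmetric and linear over a commutative ring $\Bbbk$. A *multiplication* on $O$ is an associative element $\mu\in O(2)$ with a unit $e\in O(0)$. It makes $O$ a cochain complex whose cohomology $H^*(O)$ is a Gerstenhaber algebra. A *generator* of a Gerstenhaber algebra is a linear map $\nabla$ of degree $-1$ such that

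$$\{a,b\}=(-1)^{|a|}\big(\nabla(ab)-(\nabla a)b-(-1)^{|a|}a\nabla b\big).\tag{1}$$

The Gerstenhaber algebra *is BV* if it has a generator with $\nabla^2=0$.

### Previous results

Menichi [M1] proved that if $O$ is a cyclic operad with multiplication, then Connes' operator makes $H^*(O)$ BV. He also constructed a Lie bracket of degree $-2$ on its (negative) cyclic cohomology $HC^*_-(O)$. This applies to $HH^*(A)$ for a symmetric algebra $A$, a case due to Tradler. It also applies to $\operatorname{Cotor}_H^*(\Bbbk,\Bbbk)$ for a Hopf algebra $H$ with a modular pair in involution $(\chi,1)$.

The conclusion has since been lifted to an action of the framed little discs on cochains; see for example [Ka, W]. The following extensions of its scope are known.

* $HH^*(A)$ is BV if $A$ has a *semisimple* Nakayama automorphism and is twisted Calabi–Yau (Kowalzig–Krähmer [KK]) or Frobenius (Lambre–Zhou–Zimmermann [LZZ], Volkov [V]). Kowalzig [Ko] treats Hopf algebroids under a stability hypothesis.
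* For a *unimodular pivotal* finite tensor category, $\operatorname{Ext}^*(\mathbf 1,\mathbf 1)$ is a BV subalgebra of Hochschild cohomology, and this holds at cochain level (Schweigert–Woike [SW], extending Menichi's result [M2] for Hopf algebras).
* Without semisimplicity, some families have been settled by computation. In particular, self-injective Nakayama algebras have BV Hochschild cohomology [BIKLZ].

Lambre, Zhou and Zimmermann asked whether semisimplicity can be dropped; see also [Ko, §6.1]. In [BIKLZ] a negative answer is inferred from a statement of [HL] about the Fomin–Kirillov algebra on three generators. However, that algebra has a diagonalizable Nakayama automorphism (Remark 6), so it does not settle the question. I know of no other proposed counterexample.

### New results

**Definition.** An operad with multiplication is *paracyclic* if it has linear bijections $\tau:O(n)\to O(n)$, $n\ge0$, that fix $\mathrm{id}$ and $\mu$ and satisfy the following, for $f\in O(m)$ with $m\geq1$ and $g\in O(n)$:

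* **(P0)** $\tau(f\circ_1g)=\tau^2f\circ_m\tau g$ if $n=0$;
* **(P1)** $\tau(f\circ_1g)=\tau g\circ_n\tau f$ if $n\ge1$;
* **(P2)** $\tau(f\circ_ig)=\tau f\circ_{i-1}g$ if $i\ge2$.

Put $T=\tau^{n+1}$ on $O(n)$.

Menichi's cyclic operads with multiplication are exactly the case $T=1$. In that case (P0) is automatic: apply $\tau$ to the identity $\tau^{m-1}(\tau^2f\circ_mg)=f\circ_1g$. Every Frobenius algebra and every Hopf algebra with bijective antipode gives a paracyclic operad (§5).

The *mapping torus* of $T$ is the dg algebra $M=M(O)$ with $M^m=O(m)\oplus O(m-1)$ and

$$d(f,u)=(df,\ f-Tf-du),\qquad (f,u)(g,v)=\big(fg,\ ug+(-1)^{|f|}(Tf)v\big).$$

Here juxtaposition is the cup product. For a Gerstenhaber algebra $G$, let $G^\sharp=G\oplus\xi G$ be the cofree BV algebra on $G$, described in §2. Connes' operator $B$ is recalled in §3.

**Theorem A.** *Let $O$ be a paracyclic operad with multiplication, and let $G=H^*(O)$.*

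**(a)** *The map $[(f,u)]\mapsto[f]+\xi[Bf-u]$ is an isomorphism of graded algebras $H^*(M)\cong G^\sharp$. In particular $H^*(M)$ is a BV algebra.*

**(b)** *There is a natural cyclic operad with multiplication $\widetilde O$, with a morphism $\pi:\widetilde O\to O$ of operads with multiplication, such that*
$$\pi+\xi\pi B:H^*(\widetilde O)\to G^\sharp$$
*is an isomorphism of BV algebras. The dg algebras $\widetilde O$ and $M$ are quasi-isomorphic.*

**(c)** *Menichi's Lie algebra $HC_-^{*+1}(\widetilde O)$ is isomorphic to $G$ with its Gerstenhaber bracket.*

**(d)** *Generators of $G$ correspond bijectively to graded algebra sections of the projection $H^*(M)\to G$. Generators of square zero correspond to the sections whose image is a BV subalgebra.*

**(e)** *If $O=\ker(1-T)\oplus\operatorname{im}(1-T)$, then the cyclic suboperad $O^T=\ker(1-T)$ is quasi-isomorphic to $O$, and $G$ is BV. This holds if $T^N=1$ with $N$ invertible in $\Bbbk$.*

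For $T=1$, the section $f\mapsto(f,0)$ gives back Menichi's BV structure. By (d), the existence of a generator depends only on the dg algebra $O$ and its automorphism $T$.

Part (e) is the operadic form of the eigenspace argument of [KK, LZZ, V]. We use it to remove hypotheses from [M1, M2, SW]. For a character $\chi$ of a Hopf algebra, write $\widetilde S(h)=\chi(h^1)S(h^2)$, where $\Delta h=h^1\otimes h^2$.

**Theorem B.**

1. *Let $H$ be a Hopf algebra with bijective antipode and a character $\chi$. Suppose that $\widetilde S^2$ has finite order invertible in $\Bbbk$, or that $\Bbbk$ is a field and $\widetilde S^2$ is diagonalizable. Then $\operatorname{Cotor}^*_H(\Bbbk,\Bbbk)$ is BV.*
2. *Let $A$ be a finite-dimensional Hopf algebra over a field in which $2\dim A\neq0$. Then $\operatorname{Ext}^*_A(\Bbbk,\Bbbk)$ is a BV subalgebra of $HH^*(A)$.*
3. *Let $\mathcal C$ be a finite tensor category over an algebraically closed field $\Bbbk$. Suppose that the $N$-th power of the double dual functor is monoidally isomorphic to the identity, with $N\ne0$ in $\Bbbk$. Then $\operatorname{Ext}^*_{\mathcal C}(\mathbf 1,\mathbf 1)$ is BV. This covers every finite tensor category in characteristic $0$, every pivotal one in any characteristic, and every unimodular one in characteristic $\neq2$.*

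The semisimplicity hypotheses cannot be dropped.

**Theorem C.** *Let $\Bbbk$ be a field. None of the following Gerstenhaber algebras has a generator, even one with $\nabla^2\neq0$.*

1. *$HH^*(A_\zeta)$, for an explicit family of $8$-dimensional local Frobenius algebras $A_\zeta$, $\zeta\in\Bbbk^\times$.*
2. *$HH^*(U(\mathfrak g))$, where $\operatorname{char}\Bbbk\ne2$ and $\mathfrak g$ has basis $s,t,z$ with $[z,s]=s$, $[z,t]=t$, $[s,t]=0$. In odd characteristic $p$ the same holds for the restricted enveloping algebra, of dimension $p^3$.*
3. *$\operatorname{Cotor}_H^*(\Bbbk,\Bbbk)$, for an explicit Hopf algebra $H$ with a modular pair in involution $(\varepsilon,\sigma)$. If $\operatorname{char}\Bbbk=p>0$, one can take $H$ finite-dimensional and $\sigma^p=1$.*

Part 1 answers the question of Lambre–Zhou–Zimmermann negatively over every field. Part 2 does the same for its twisted Calabi–Yau analogue, since $U(\mathfrak g)$ is a Noetherian twisted Calabi–Yau algebra [Y]. Theorems B and C together give the following.

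**Corollary.** *The algebra $\operatorname{Cotor}^*_H(\Bbbk,\Bbbk)$ is BV for all finite-dimensional Hopf algebras $H$ over a field $\Bbbk$ if and only if $\operatorname{char}\Bbbk=0$.*

## 2. The cofree BV algebra

We use the sign conventions of [M1]. In particular, $\{a,-\}$ is a derivation of degree $|a|-1$.

Extend scalars in $G$ by an element $\xi$ of degree $1$ with $\xi^2=0$. Then $G\oplus\xi G$ is a Gerstenhaber algebra with bracket

$$\{a+\xi a',\,b+\xi b'\}=\{a,b\}+\xi\big(\{a',b\}+(-1)^{|a|-1}\{a,b'\}\big).$$

Let $G^\sharp$ be this graded Lie algebra, equipped with the product and operator

$$\alpha*\beta=\alpha\beta+(-1)^{|\alpha|}\xi\{\alpha,\beta\},\qquad \nabla^\sharp(a+\xi a')=a'.$$

Explicitly,

$$(a+\xi a')*(b+\xi b')=ab+\xi\big(a'b+(-1)^{|a|}ab'+(-1)^{|a|}\{a,b\}\big).\tag{2}$$

**Lemma 1.** *$G^\sharp$ is a BV algebra. If $(E,\nabla)$ is a BV algebra, every Gerstenhaber morphism $\phi:E\to G$ has a unique lift to a BV morphism $E\to G^\sharp$, namely $\phi+\xi\phi\nabla$.*

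*Proof.* Let $m=|a|$ and $n=|b|$. Antisymmetry of the bracket makes $*$ graded commutative. The associator of three elements with constant terms $a,b,c$ is

$$(-1)^m\xi\big(\{a,b\}c-\{a,bc\}+(-1)^n\{ab,c\}-(-1)^na\{b,c\}\big),$$

which vanishes by the Poisson rule. Each operator $\{\gamma,-\}$ is a derivation of the old product and of the bracket, and it commutes with $\xi$ in the graded sense. Hence it is a derivation of $*$.

For $\alpha=a+\xi a'$ and $\beta=b+\xi b'$, formula (2) gives

$$\nabla^\sharp(\alpha*\beta)-a'*\beta-(-1)^m\alpha*b'=(-1)^m\{a,b\}+\xi\big((-1)^m\{a',b\}-\{a,b'\}\big).$$

This is (1) for $G^\sharp$. Clearly $(\nabla^\sharp)^2=0$.

By (1) and (2), the map $\phi+\xi\phi\nabla$ is multiplicative. It commutes with the operators because $\nabla^2=0$, and so it preserves brackets. It is unique because the $\xi$-coefficient of $\alpha$ is the constant term of $\nabla^\sharp\alpha$. ∎

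## 3. The BV identity without periodicity

In this section $f\in O(m)$ and $g\in O(n)$. The cofaces are

$$\delta_0f=\mu\circ_2f,\qquad\delta_kf=f\circ_k\mu\ \ (1\le k\le m),\qquad\delta_{m+1}f=\mu\circ_1f.$$

Put $\partial_k=(-1)^k\delta_k$ and $d=\sum_k\partial_k$. Write $d_{<j}$ and $d_{\ge j}$ for the corresponding partial sums. The cup product is $fg=\mu(f,g)$. Put

$$P_j(f,g)=\sum_{l=j+1}^m(-1)^{(n-1)(l-1)}f\circ_lg,\qquad f\circ g=P_0(f,g).$$

The bracket of [M1] is

$$\{f,g\}=(-1)^{(m-1)(n-1)}f\circ g-g\circ f.$$

We write $F\simeq F'$ if $F-F'$ is a coboundary.

The first lemma does not involve $\tau$. Formula (3) is Gerstenhaber's identity, and (4) is a truncated version of it.

**Lemma 2.** *We have*

$$(-1)^{n-1}df\circ g+f\circ dg=d(f\circ g)-(-1)^ngf+(-1)^{n(m-1)}fg.\tag{3}$$

*For $1\le j\le m$, writing $P_j=P_j(f,g)$, we have*

$$\begin{aligned}(-1)^{n-1}P_j(df,g)+P_j(f,dg)={}&d_{<j}P_{j-1}+d_{\ge j}P_j\\&-(-1)^{n(j-1)}f\circ_j\delta_0g+(-1)^{n(m-1)}fg.\end{aligned}\tag{4}$$

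*Proof.* The operad axioms give

$$(\delta_kf)\circ_lg=\begin{cases}\delta_k(f\circ_{l-1}g)&k\le l-2,\\ f\circ_k\delta_0g&k=l-1\ge1,\\ f\circ_l\delta_{n+1}g&k=l\le m,\\ \delta_{k+n-1}(f\circ_lg)&k>l.\end{cases}$$

The two remaining cases are $(\delta_0f)\circ_1g=gf$ and $(\delta_{m+1}f)\circ_{m+1}g=fg$. Also $f\circ_l\delta_ig=\delta_{l+i-1}(f\circ_lg)$ for $1\le i\le n$.

Put $c_l=(-1)^{(n-1)(l-1)}$ and expand the left side of (4), allowing $j=0$. For $l>j$, the term $f\circ_l\delta_0g$ occurs with the two coefficients $(-1)^lc_l$ and $(-1)^{l-1}c_l$. The term $f\circ_l\delta_{n+1}g$ occurs with the coefficients $(-1)^{l+n-1}c_l$ and $(-1)^{l+n}c_l$. These terms cancel. What remains is:

* $c_l\,\partial_k(f\circ_lg)$ for all $l>j$ and all $k$;
* $(-1)^{n(m-1)}fg$;
* if $j=0$, the term $(-1)^{n-1}gf$;
* if $j\ge1$, the terms $c_j\,\partial_k(f\circ_jg)$ for $k<j$, and $(-1)^jc_j\,f\circ_j\delta_0g$.

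Summing gives (3) and (4). ∎

Now let $O$ be paracyclic. On $O(r)$ put $\lambda=(-1)^r\tau$. For $F\in O(r)$ with $r\geq1$, and $1\le j\le r$, put

$$sF=\tau F\circ_re,\qquad R_jF=\lambda^{j-1}sF,\qquad BF=\sum_{j=1}^rR_jF.$$

Set $B=0$ on $O(0)$. By (P2),

$$R_jF=(-1)^{(j-1)(r-1)}\,\tau^jF\circ_{r+1-j}e.\tag{5}$$

If $T=1$, then $B$ restricts on normalized cochains to the operator used in [M1]. The identity $dB+Bd=1-T$ below is classical for paracyclic modules [GJ]. We need its refinement (6).

**Lemma 3.** *$T$ is an automorphism of the operad with multiplication $O$, and it commutes with $B$. On $O(r)$ we have $R_1\partial_0=1$ and*

$$R_jd_{\ge j}+R_{j+1}d_{<j+1}=-dR_j\qquad(1\le j\le r).\tag{6}$$

*Moreover $dB+Bd=1-T$, so $T$ acts trivially on $H^*(O)$.*

*Proof.* Let $n\ge1$. Apply $\tau^{i-1},\tau,\tau^{n-1},\tau,\tau^{m-i}$ in turn to $f\circ_ig$. We obtain

$$\tau^{i-1}f\circ_1g,\quad \tau g\circ_n\tau^if,\quad\tau^ng\circ_1\tau^if,\quad\tau^{i+1}f\circ_mTg,\quad Tf\circ_iTg.$$

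For $n=0$, one use of (P0) replaces the three middle steps. So $T$ preserves compositions, and it fixes $\mathrm{id}$ and $\mu$. Applying (P0) to $\mu\circ_1e=\mathrm{id}$ gives $\mu\circ_2Te=\mathrm{id}$. Composing with $e$ gives $Te=e$. Hence $T$ commutes with $B$.

The axioms and $\tau\mu=\mu$ give, on $O(r)$,

$$\lambda\partial_0=\partial_{r+1},\qquad\lambda\partial_k=\partial_{k-1}\lambda\quad(1\le k\le r+1).$$

Composing with $e$ in the last input gives

$$s\partial_0=1,\qquad s\partial_k=-\partial_{k-1}s\quad(1\le k\le r),\qquad s\partial_{r+1}=-\lambda.$$

Therefore

$$R_jd_{\ge j}=-\lambda^j-\sum_{i=0}^{r-j}\partial_iR_j,\qquad R_{j+1}d_{<j+1}=\lambda^j-\sum_{i=r-j+1}^{r}\partial_iR_j.$$

Adding these proves (6). Now sum (6) over $j$, and add $R_1\partial_0=1$ and $R_{r+1}\partial_{r+1}=-\lambda^{r+1}=-T$. This gives $Bd=1-T-dB$. ∎

**Proposition 4.** *If $f$ and $g$ are cocycles, then*

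$$B(fg)\simeq(-1)^{n(m-1)}\big(g\,Bf-f\circ g\big)+(-1)^m\big(Tf\,Bg-g\circ Tf\big).\tag{7}$$

*Proof.* As in [M1], we split $B(fg)$ into two halves. Put $Z(f,g)=\sum_{j=1}^mR_j(fg)$.

*Step 1: $B(fg)=Z(f,g)+(-1)^{mn}Z(g,Tf)$.* We may assume $n\ge1$. Note that $fg=\delta_0g\circ_1f$.

If $m\ge1$, then (P1) gives $\tau(fg)=\tau f\circ_m(\mu\circ_1g)$. So $s(fg)=\tau f\circ_mg$, and this formula holds for $g$ of any arity. Hence

$$\tau^ms(fg)=\tau(\tau^mf\circ_1g)=\tau g\circ_nTf=s(g\,Tf).$$

If $m=0$, then (P0) gives

$$\tau(fg)=\tau^2\delta_0g\circ_{n+1}Tf=\tau g\circ_n(\mu\circ_2Tf),$$

so again $\tau^m s(fg)=\tau g\circ_nTf=s(g\,Tf)$.

In both cases $R_{m+j}(fg)=(-1)^{mn}R_j(g\,Tf)$ for $1\le j\le n$, as required.

*Step 2: $Z(f,g)\simeq(-1)^{n(m-1)}(g\,Bf-f\circ g)$.* Both sides vanish if $m=0$. For $1\le j\le m$, axioms (P2) and (P1) give

$$\tau^j(f\circ_j\delta_0g)=\tau\delta_0g\circ_{n+1}\tau^jf=g\,(\tau^jf).$$

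By (5), it follows that $R_j(f\circ_j\delta_0g)=(-1)^{n(j-1)}g\,R_jf$.

The left side of (4) is zero. Apply $R_j$ to (4) and sum over $1\le j\le m$. Since $P_m=0$, Lemma 3 gives

$$\sum_{j=1}^mR_j\big(d_{<j}P_{j-1}+d_{\ge j}P_j\big)=P_0-d\sum_{j=1}^{m-1}R_jP_j.$$

Hence $0\simeq f\circ g-g\,Bf+(-1)^{n(m-1)}Z(f,g)$, which proves Step 2.

Now apply Step 2 to both terms of Step 1. ∎

## 4. Proof of Theorem A

**(a)** By Lemma 3, the bijection $(f,u)\mapsto(f,Bf-u)$ carries the differential of $M$ to $(d,-d)$. So the map in (a) is a well-defined linear isomorphism. We show that it is multiplicative.

Let $(f,u)$ and $(g,v)$ be cocycles of degrees $m$ and $n$. Then $f'=Bf-u$ and $g'=Bg-v$ are cocycles. Apply (3) to the pair $(g,u)$. Since $du=f-Tf$, we get

$$(-1)^{n(m-1)}gu-ug\simeq(-1)^{m-1}g\circ(f-Tf).$$

For $m=0$ both sides are zero. Substitute $Bf=f'+u$ and $Bg=g'+v$ in (7) and use this relation:

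$$\begin{aligned}B(fg)-ug-(-1)^m(Tf)v&\simeq(-1)^{n(m-1)}(gf'-f\circ g)+(-1)^m\big((Tf)g'-g\circ f\big)\\&\simeq f'g+(-1)^mfg'+(-1)^m\{f,g\}.\end{aligned}$$

The last step uses graded commutativity in cohomology and $Tf\simeq f$. By (2), this is the required multiplicativity.

**(b)** The construction is an operadic analogue of the crossed product by the Nakayama automorphism; compare [GK]. Let $\widehat O(n)$ be the module of all functions $\mathbb Z^{n+1}\to O(n)$. Think of the integers as labels on the regions between the legs of an operation. For $\varphi\in\widehat O(m)$, $\psi\in\widehat O(n)$ and $r=m+n-1$, put

$$(\varphi\circ_k\psi)(i_0,\dots,i_r)=\varphi(i_0,\dots,i_{k-1},i_{k+n-1},\dots,i_r)\circ_k\psi(i_{k-1},\dots,i_{k+n-1}),$$

$$(\tau\varphi)(i_0,\dots,i_m)=\tau\big(\varphi(i_m-1,i_0,\dots,i_{m-1})\big).$$

With the constant functions $\mathrm{id},\mu,e$, this is an operad with multiplication. The paracyclic axioms follow from those of $O$, because on both sides of each axiom $\varphi$ and $\psi$ are evaluated at the same arguments. These arguments are:

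| | arguments of $\varphi$ | arguments of $\psi$ |
|---|---|---|
| (P0) | $i_r-1,\ i_r-1,\ i_0,\dots,i_{r-1}$ | $i_r-1$ |
| (P1) | $i_r-1,\ i_{n-1},\dots,i_{r-1}$ | $i_r-1,\ i_0,\dots,i_{n-1}$ |
| (P2) for $\circ_k$ | $i_r-1,\ i_0,\dots,i_{k-2},\ i_{k+n-2},\dots,i_{r-1}$ | $i_{k-2},\dots,i_{k+n-2}$ |

The inclusion of the constant functions $O\to\widehat O$ is a morphism of paracyclic operads. It is a quasi-isomorphism by the Eilenberg–Zilber theorem. Indeed, $\widehat O$ is the diagonal of the bicosimplicial module $\operatorname{Map}(\mathbb Z^{p+1},O(q))$, and the simplicial set $\mathbb Z^{\bullet+1}$ is contractible.

This inclusion has the left inverse $\pi\varphi=\varphi(0,\dots,0)$, which is a morphism of operads with multiplication. So $\pi$ identifies the Gerstenhaber algebras $H^*(\widehat O)$ and $G$.

On $\widehat O$ we have

$$(T\varphi)(i_0,\dots,i_m)=T\big(\varphi(i_0-1,\dots,i_m-1)\big).$$

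Define $\widetilde O=\widehat O^{\,T}$. By Lemma 3 it is a cyclic operad with multiplication.

The operator $1-T$ is surjective on $\widehat O$. Indeed, on each orbit of the diagonal action of $\mathbb Z$, the equation $\varphi-T\varphi=\psi$ can be solved recursively in both directions. Hence $\varphi\mapsto(\varphi,0)$ is a quasi-isomorphism $\widetilde O\to M(\widehat O)$. We obtain quasi-isomorphisms of dg algebras

$$\widetilde O\longrightarrow M(\widehat O)\longleftarrow M(O).$$

Part (a) for $\widehat O$ now shows that $\pi+\xi\pi B$ is bijective. It is a BV morphism by Menichi's theorem and Lemma 1.

**(c)** Write $HC$ for $HC_-(\widetilde O)$. By [M1, §7] there is an exact sequence

$$H^n(\widetilde O)\xrightarrow{I}HC^n\xrightarrow{S}HC^{n+2}\xrightarrow{\kappa}H^{n+1}(\widetilde O)\xrightarrow{I}\cdots$$

with $\kappa I=B$, and the bracket is $[x,y]=(-1)^{|x|}I(\kappa x\,\kappa y)$. The complex defining $HC$ is a direct sum of shifted copies of the normalized complex, so $S$ is locally nilpotent.

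Identify $H^*(\widetilde O)$ with $G^\sharp$. Then $\ker B=\operatorname{im}B$ is the summand $G$. Therefore

$$\ker S\cap\operatorname{im}S=\operatorname{im}I\cap\ker\kappa=I(\ker B)=I(\operatorname{im}B)=0.$$

Local nilpotence forces $S=0$. So $I$ is surjective and $\kappa$ is an isomorphism onto $G$. By (2),

$$\kappa[x,y]=(-1)^{|x|}\nabla^\sharp(\kappa x*\kappa y)=-\{\kappa x,\kappa y\}.$$

Thus $-\kappa$ is an isomorphism of Lie algebras.

**(d)** By (a), the graded linear sections are the maps $a\mapsto a+\xi\nabla a$ with $\nabla$ of degree $-1$. By (2), such a map is multiplicative exactly when $\nabla$ satisfies (1). Its image is stable under $\nabla^\sharp$ exactly when $\nabla^2=0$.

**(e)** Both summands are stable under $d$ and $B$. On $\operatorname{im}(1-T)$, the map $1-T=dB+Bd$ is bijective and null-homotopic. So that summand is acyclic, and $O^T\to O$ is a quasi-isomorphism of operads with multiplication. The operad $O^T$ is cyclic, so $G$ is BV. If $T^N=1$ with $N$ invertible, averaging over the powers of $T$ gives the splitting. ∎

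## 5. Proof of Theorem B

### 5.1. Hopf algebras

The cobar operad has $O(n)=H^{\otimes n}$ and $\mu=1\otimes1$. The composition $\circ_iu$ replaces the $i$-th factor $h_i$ by $h_i\cdot u$, where the dot denotes the diagonal action. The cup product is $\otimes$, and the cohomology is $\operatorname{Cotor}^*_H(\Bbbk,\Bbbk)$.

Following [CM], put $\tau(h\otimes v)=\widetilde S(h)\cdot(v\otimes1)$, and $\tau=1$ on $O(0)$. Menichi's verification of (P1) and (P2) does not need $\widetilde S^2=1$. Here is a short version, together with (P0).

Axiom (P2) holds because $-\circ_iu$ is $H$-linear. The map $\widetilde S$ is an algebra antihomomorphism with $\Delta\widetilde S(h)=S(h^2)\otimes\widetilde S(h^1)$. So

$$\widetilde S(h^1)\cdot\big((h^2\cdot u)\otimes w\big)=u\otimes(\widetilde S(h)\cdot w).$$

For $h,h'\in H$ it follows that

$$\tau\big((h\cdot(h'\otimes u))\otimes v\big)=\widetilde S(h')\cdot\big(u\otimes\tau(h\otimes v)\big).$$

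This is (P1). It also gives

$$\tau^2(h\otimes h'\otimes u)=\widetilde S(h')\cdot(u\otimes1\otimes\widetilde S^2h).$$

Now $\varepsilon\widetilde S^2=\chi\widetilde S=\varepsilon$, which is (P0) for $m=1$. Applying $\varepsilon$ to the last factor above gives (P0) for $m\ge2$.

The proof of Lemma 3 shows, without using bijectivity of $\tau$, that $T$ preserves cup products. Hence $T=(\widetilde S^2)^{\otimes n}$ on $O(n)$. So $\tau$ is bijective when $S$ is, and Theorem A(e) proves B(1).

### 5.2. Frobenius algebras

Let $A$ be an algebra in a $\Bbbk$-linear monoidal category. Let $b:A\otimes A\to\mathbf 1$ be a pairing that makes $A$ self-dual and satisfies $b(\mu\otimes1)=b(1\otimes\mu)$. On $\mathcal End_A(n)=\operatorname{Hom}(A^{\otimes n},A)$ define a bijection $\tau$ by

$$b(1\otimes\tau f)=b(f\otimes1).$$

**Lemma 5.** *The operad $\mathcal End_A$ is paracyclic.*

*Proof.* Clearly $\tau$ fixes $\mathrm{id}$ and $\mu$. Precomposing the defining identity with $g$ in the $i$-th place gives (P2). Next,

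$$b\big((f\circ_1g)\otimes1\big)=b(g\otimes\tau f)=b(1\otimes\tau g)(1^{\otimes n}\otimes\tau f).$$

For $n\ge1$ this is (P1). For $n=0$ the last expression is

$$b(\tau f\otimes\tau g)=b(1\otimes\tau^2f)(1^{\otimes m}\otimes\tau g),$$

which is (P0). ∎

For an ordinary Frobenius algebra, $T$ acts on $\mathcal End_A(0)=A$ as the Nakayama automorphism $\nu$, defined by $b(a,a')=b(a',\nu a)$. By Lemma 3, $T$ is conjugation by $\nu$ in every arity.

Now let $A$ be a finite-dimensional Hopf algebra, with a nonzero left integral $\int:A\to\Bbbk$. The form $b(a,a')=\int aa'$ is nondegenerate, and its Nakayama automorphism has order dividing $2\dim A$ [FMS, §1]. This form is a morphism of left $A$-comodules. By Lemma 5 in the category of comodules, the colinear cochains form a paracyclic suboperad $O\subset\mathcal End_A$.

The map $f\mapsto\varepsilon f$ identifies $O$ with the cobar operad of $A^*$. Its inverse sends $\phi$ to

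$$a_1\otimes\dots\otimes a_n\longmapsto a_1^1\cdots a_n^1\,\phi(a_1^2,\dots,a_n^2).$$

So $O\subset\mathcal End_A$ induces the usual embedding $\operatorname{Ext}^*_A(\Bbbk,\Bbbk)\to HH^*(A)$ [FS, M2], which is split by $\varepsilon$. Theorem A(e) applies to both operads, and the inclusion commutes with $B$. This proves B(2).

### 5.3. Finite tensor categories

We follow the duality conventions of [EGNO] and suppress canonical isomorphisms.

*The operad.* Let $V\ne0$ be projective. Let $A=V\otimes V^*$, with product $1\otimes\mathrm{ev}\otimes1$ and unit $\mathrm{coev}$. Put

$$K_n=V^*\otimes A^{\otimes n}\otimes V=(V^*\otimes V)^{\otimes(n+1)},$$

with face maps given by $\mathrm{ev}$. Each $K_n$ is projective. The augmented complex $K\to\mathbf 1$ becomes contractible after applying the exact faithful functor $V\otimes-$. So $K$ is a projective resolution of $\mathbf 1$. Adjunction identifies the complex $\mathcal End_A$ with $\operatorname{Hom}(K,\mathbf 1)$. Therefore

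$$H^*(\mathcal End_A)=\operatorname{Ext}^*_{\mathcal C}(\mathbf 1,\mathbf 1).$$

Deconcatenation, by insertion of $\mathrm{coev}$, makes $K$ a dg coalgebra. The cup product is its convolution product. The operadic bracket corresponds to the commutator of the coderivations $\sum\pm1\otimes f\otimes1$. Up to sign conventions, these are the Yoneda product and the standard bracket on $\operatorname{Ext}^*_{\mathcal C}(\mathbf 1,\mathbf 1)$, as constructed by coderivations in [VW].

*The choice of $V$.* Write $DX=X^{**}$, and let $\psi:\mathrm{id}\to D^N$ be a monoidal isomorphism. Monoidality gives $\psi_{X^*}=(\psi_X^*)^{-1}$, and hence $\psi_{DX}=D\psi_X$. For an isomorphism $\alpha:X\to DX$, write

$$\alpha^{[N]}=D^{N-1}\alpha\circ\dots\circ D\alpha\circ\alpha.$$

Choose a projective $Q\ne0$ and put $V=\bigoplus_{i=0}^{N-1}D^iQ$. Let $\phi:V\to DV$ be $\psi_Q$ on the summand $Q$ and the identity on the other summands. On $D^iQ$, the map $\phi^{[N]}$ is $D^i\psi_Q=\psi_{D^iQ}$. Hence $\phi^{[N]}=\psi_V$.

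Let $\theta=\phi\otimes1:A\to A^*=V^{**}\otimes V^*$. The pairing

$$b=\mathrm{ev}_A(\theta\otimes1)=\mathrm{ev}_{V^*}(\phi\otimes1)\mu$$

is nondegenerate and invariant. So $\mathcal End_A$ is paracyclic by Lemma 5.

*The order of $T$.* Identify $f$ with $F=b(1\otimes f):X\to\mathbf 1$, where $X=A^{\otimes(n+1)}$. Then $\tau^{-1}$ carries one strand around $F$, and $T^{-1}$ carries all $n+1$ strands around. Thus $T^{-1}F$ is the double left dual of $F$, computed with the self-duality $b$.

With $\theta_X=\theta^{\otimes(n+1)}$, the first dual is $\theta_X^{-1}F^*$ and the second is $(\theta_X^{-1}F^*)^*\theta_X$. Hence

$$T^{-1}F=DF\circ\alpha^{\otimes(n+1)},\qquad\alpha=(\theta^*)^{-1}\theta=\phi\otimes(\phi^*)^{-1}.$$

We have $\alpha^{[N]}=\psi_V\otimes(\psi_V^*)^{-1}=\psi_A$. By naturality of $\psi$,

$$T^{-N}F=D^NF\circ\psi_X=F.$$

Theorem A(e) now applies.

Finally, [ENO] gives a monoidal isomorphism $D^2\cong L\otimes-\otimes L^{-1}$, where $L$ is the distinguished invertible object. So one can always take $N$ to be twice the order of $L$, which is finite. One can take $N=2$ in the unimodular case and $N=1$ in the pivotal case. This proves B(3). ∎

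## 6. Proof of Theorem C

If a Gerstenhaber algebra $G$ has a generator, then (1) gives

$$ab=0\quad\Longrightarrow\quad\{a,b\}\in G^{|a|-1}\,b+a\,G^{|b|-1}.\tag{8}$$

In Hochschild cohomology we use this as follows. Let $X,Y$ be derivations of $A$, and let $Z$ be a linear map such that

$$Z(ab)=Z(a)b+aZ(b)+X(a)Y(b).\tag{9}$$

Then $X\cup Y=-dZ$. So if $HH^*(A)$ has a generator, the commutator of $X$ and $Y$ satisfies

$$[X,Y]=c_1X+c_2Y+\operatorname{ad}a\tag{10}$$

for some central elements $c_1,c_2$ and some $a\in A$.

### 6.1. A Frobenius algebra of dimension eight

Let $U$ and $U^*$ be the column and row vectors of length $3$. Let $E_{ij}$ be the matrix units, and put $\Sigma=\zeta(1+E_{13})$. Define

$$A_\zeta=\Bbbk1\oplus U\oplus U^*\oplus\Bbbk\omega,\qquad u\cdot v=(vu)\,\omega,\quad v\cdot u=(v\Sigma u)\,\omega,$$

for $u\in U$ and $v\in U^*$. All other products between the summands of $\mathfrak m=U\oplus U^*\oplus\Bbbk\omega$ are zero.

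This algebra is associative and local, and the coefficient of $\omega$ is a Frobenius form. The Nakayama automorphism fixes $1$ and $\omega$, and satisfies $\nu u=\Sigma^{-1}u$ and $\nu v=v\Sigma$.

For a matrix $E$, let $\rho_E$ be the linear map that kills $1$ and $\omega$ and sends $u\mapsto Eu$, $v\mapsto-vE$. Put

$$X=\rho_{E_{12}},\qquad Y=\rho_{E_{23}},\qquad Z=\rho_{E_{33}}.$$

The maps $X$ and $Y$ are derivations because $E_{12}$ and $E_{23}$ commute with $\Sigma$. On pairs $(u,v)$, equation (9) reads $E_{23}E_{12}=0$. On pairs $(v,u)$ it reads

$$\Sigma E_{33}-E_{33}\Sigma=E_{12}\Sigma E_{23},$$

and both sides equal $\zeta E_{13}$. The other cases of (9) are trivial.

On $\mathfrak m/\mathfrak m^2$, central elements act as scalars and inner derivations act as zero. So (10) would put $E_{13}=[E_{12},E_{23}]$ in the span of $E_{12}$ and $E_{23}$. This is false, which proves C(1).

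This family shows that semisimplicity is the optimal condition on the minimal polynomial of $\nu$. Let $\Bbbk$ be algebraically closed, and let $P$ be the minimal polynomial of any non-semisimple Nakayama automorphism. That automorphism fixes $1$ and preserves a nondegenerate form. So $P(1)=0$, and both $\zeta$ and $\zeta^{-1}$ are multiple roots of $P$ for some $\zeta$. Then $P(\nu)=0$ on $A_\zeta$.

**Remark 6.** The Fomin–Kirillov algebra on three generators is a connected graded Frobenius algebra. It is also graded by $S_3$, with the three transpositions as the degrees of its generators, and $S_3$ acts on it compatibly with conjugation. Its one-dimensional top component therefore has central, hence trivial, $S_3$-degree.

The Nakayama automorphism of the top-coefficient form thus preserves both gradings. So it multiplies each generator by a scalar, and it is diagonalizable. By [LZZ], or by Theorem A(e), the Hochschild cohomology of this algebra is BV, contrary to the statement in [HL].

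### 6.2. Enveloping algebras

Let $A=U(\mathfrak g)$, or in odd characteristic $p$ let $A=U(\mathfrak g)/(s^p,t^p,z^p-z)$. In the algebra of $3\times3$ matrices over $A$, put

$$\bar s=s+tE_{23}+szE_{13},\qquad\bar t=t+sE_{12},\qquad\bar z=z.$$

Then $[\bar z,\bar s]=\bar s$, $[\bar z,\bar t]=\bar t$, and $[\bar s,\bar t]=([sz,t]-st)E_{13}=0$. In the restricted case we also have $\bar z^p=\bar z$ and $\bar t^p=0$. The relation $zs^j=s^j(z+j)$ gives $\bar s^p=0$ as well.

We therefore get an algebra homomorphism of the form

$$a\longmapsto a+X(a)E_{12}+Y(a)E_{23}+Z(a)E_{13}.$$

Its multiplicativity says that $X$ and $Y$ are derivations and that (9) holds. We have $Xs=0$, $Xt=s$, $Ys=t$ and $Yt=0$. So $[X,Y]s=s$ and $[X,Y]t=-t$.

Let $I$ be the ideal generated by $s$ and $t$. By the PBW theorem, $I/I^2$ is a free right $A/I$-module with basis $s,t$. Suppose that (10) holds, and write $a\equiv q(z)$ modulo $I$.

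On $I/I^2$, the map $\operatorname{ad}a$ multiplies both $s$ and $t$ on the right by $q(z+1)-q(z)$. The map $c_1X+c_2Y$ sends $s$ into $t\,(A/I)$ and $t$ into $s\,(A/I)$. Comparing diagonal coefficients gives

$$1=q(z+1)-q(z)=-1$$

in $A/I$. This contradiction proves C(2).

### 6.3. A Hopf algebra with a modular pair in involution

The construction is a variant of the Hopf algebra of [CM].

*Construction.* Let

$$L=\Bbbk\big[g^{(n)},v^{(n)},y^{(n)},w^{(n)}:n\ge0\big][g^{-1}],$$

with the derivation $r\mapsto r'$ that raises the upper indices. Let $H$ be the Ore extension of $L$ by a variable $x$ with $xr-rx=r'$. Put

$$\begin{gathered}\Delta g=g\otimes g,\qquad\Delta v=v\otimes1+1\otimes v,\qquad\Delta y=y\otimes g+1\otimes y,\\ \Delta w=w\otimes g+v\otimes y+1\otimes w,\qquad\Delta x=x\otimes1+g\otimes x.\end{gathered}$$

The commutator with $\Delta x$ restricts to the derivation

$$r_1\otimes r_2\longmapsto r_1'\otimes r_2+gr_1\otimes r_2'$$

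of $L\otimes L$. Extend $\Delta$ to $L$ as a morphism of differential algebras. It then extends to an algebra map on $H$. The counit sends $g$ to $1$ and all other variables to $0$.

The elements $g^{\pm1},v,y,w,x$ generate $H$, and the bialgebra axioms hold on them. Together with $1$ they span a pointed subcoalgebra. So $H$ is pointed, its grouplikes are the powers of $g$, and it is a Hopf algebra [Mo, Ch. 5].

The subalgebra $\Bbbk[g^{\pm1},v,y,w]$ is a commutative Hopf algebra, so $S^2=1$ on it. Also $S^2x=g^{-1}xg$. Thus $S^2$ is conjugation by $\sigma=g^{-1}$, and $(\varepsilon,\sigma)$ is a modular pair in involution.

*The classes.* In the cobar complex, $v$ and $a=y\otimes x$ are cocycles, and

$$d(w\otimes x)=-v\otimes y\otimes x.$$

So $[v][a]=0$. Their bracket is

$$\{v,a\}=(\Delta v)(y\otimes x)-yv\otimes x-y\otimes xv=-y\otimes v'.$$

Since $\operatorname{Cotor}^0=\Bbbk$, by (8) it suffices to find a linear form $\Phi$ on $H\otimes H$ with

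$$\Phi(dH)=0,\qquad\Phi(v\otimes H)=0,\qquad\Phi(a)=0,\qquad\Phi(y\otimes v')=1.\tag{11}$$

*The linear form.* We have $H=L\oplus Hx$, where $L$ is a subcoalgebra and $Hx$ is a coideal. For a polynomial variable $c$ of $L$, let $\ell_c:H\to\Bbbk$ be $\varepsilon\circ\partial/\partial c$ on $L$ and zero on $Hx$. Put

$$\Phi=\ell_y\otimes\ell_{v'}-\ell_{v'}\otimes\ell_y+\ell_w\otimes\ell_{g'}-\ell_{g'}\otimes\ell_w.$$

The last three conditions in (11) are clear. Since each $\ell_c$ kills $1$, the first condition amounts to $\Phi\Delta=0$.

This holds on the coideal $Hx$. On $L$, the form $\Phi\Delta$ is a sum of convolution commutators of $\varepsilon$-derivations. So it is an $\varepsilon$-derivation, and it suffices to evaluate it on the polynomial variables.

Grade the Hopf algebra $H$ by

$$\deg g=0,\quad\deg x=(1,0,0),\quad\deg v=(0,1,0),\quad\deg y=(0,0,1),\quad\deg w=(0,1,1).$$

The form $\Phi\Delta$ is supported in degree $(1,1,1)$. The only variable of that degree is $w'$, and

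$$\Delta w'=w'\otimes g+gw\otimes g'+v'\otimes y+gv\otimes y'+g\otimes w'.$$

Hence $\Phi\Delta w'=1-1=0$. This proves (11).

*A finite-dimensional quotient.* Let $\operatorname{char}\Bbbk=p>0$. Put $q=p$ if $p$ is odd, and $q=4$ if $p=2$. Let $L^+$ be the augmentation ideal of $L$. The elements $r^p$ with $r\in L^+$ are central in $H$ and generate a biideal $J_1$. Modulo $J_1$ we have $g^p=1$.

The elements $\operatorname{ad}(x\otimes1)^n(g\otimes x)=g^{(n)}\otimes x$ commute pairwise. So Jacobson's formula for the $p$-th power of a sum gives, modulo $J_1$,

$$\Delta(x^p)=x^p\otimes1+1\otimes x^p+g^{(p-1)}\otimes x.$$

If $p=2$, square this once more and use $(g')^2=0$. In all cases, with $\gamma=g^{(q-1)}$, we obtain

$$\Delta(x^q)=x^q\otimes1+1\otimes x^q+\gamma\otimes x.$$

Coassociativity then gives $\Delta\gamma=\gamma\otimes g+1\otimes\gamma$ modulo $J_1$. So $J=J_1+(\gamma,x^q)$ is a biideal. The quotient $H/J$ is pointed with invertible grouplikes, so it is a Hopf algebra. In it, $S^2$ is conjugation by $\sigma$, and $\sigma^p=1$.

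In $H/J$ we have $r^{(q)}=[x^q,r]=0$ for all $r\in L$. So the image of $L$ is generated by finitely many commuting nilpotent elements. Since $x^q=0$, the algebra $H/J$ is finite-dimensional.

The four forms $\ell_c$ occurring in $\Phi$ vanish on $J_1$, because $J_1\subset(L^+)^2\oplus Hx$. They also vanish on the ideal $(\gamma,x^q)$. Indeed, that ideal lies in degrees with first coordinate at least $q-1\ge2$, whereas these forms are supported in degrees with first coordinate at most $1$.

Therefore $\Phi$ descends to $H/J$ and still satisfies (11). This proves C(3). ∎
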